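\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand*{\np}{\textsc{np}}
\newcommand*{\rip}{\textsc{rip}}
\newcommand*{\sat}{\textsc{sat}}
\newcommand*{\op}{\mathrm{op}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[A short proof that approximate RIP certification is hard]{A short proof that approximately certifying the restricted isometry property is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weed proved that, for every accuracy parameter, it is \np-hard to tell a matrix with the Restricted Isometry Property (RIP) from one that fails it even after the sparsity and the accuracy are both relaxed by constant factors. We give a short proof of this theorem from the same gap version of 3\sat. Our matrix is a linear combination of the identity, the all-ones matrix, and the adjacency matrix of the textbook graph of a formula. Its analysis rests on one quadratic identity, summed over the edges of the graph. The construction treats all accuracy parameters at once and produces square symmetric matrices.
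\end{abstract}

\section{Introduction}
Compressed sensing recovers a sparse vector from a small number of linear measurements. Many of its guarantees rest on a single hypothesis about the measurement matrix, introduced by Cand\`es and Tao~\cite{CanTao05}. We write $\|\cdot\|$ for the Euclidean norm and say that a vector is \emph{$k$-sparse} if its support has size at most $k$.

\begin{defin}
A matrix $X \in \RR^{n \times p}$ has the \emph{$(k,\delta)$-restricted isometry property}, written $X \in \rip(k,\delta)$, if every $k$-sparse $u \in \RR^p$ satisfies
\begin{equation*}
(1-\delta)\|u\|^2 \leq \|Xu\|^2 \leq (1+\delta)\|u\|^2\,.
\end{equation*}
\end{defin}

Random matrices have this property with high probability~\cite{BarDav08}, and one would like to check that a particular sample has it. An approximate check would often be enough, which leads to the following problem.

\begin{prob}\label{prob:gap}
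Let $\delta \in (0,1)$ and $\lambda_1, \lambda_2 > 1$ be fixed. The input is a matrix $X$ and a positive integer $k$, with the promise that either $X \in \rip(k,\delta)$ or $X \notin \rip(k/\lambda_1, \lambda_2\delta)$. Determine which is the case.
\end{prob}

Weed~\cite{Wee18} showed that for each $\delta$ this problem is \np-hard for suitable $\lambda_1$ and $\lambda_2$. The purpose of this note is to give a much shorter proof.

\subsection{Gap hardness}
For a \textsc{cnf} formula $\phi$, let $\val(\phi)$ be the largest fraction of its clauses that one assignment can satisfy. A \emph{3\sat-5 formula} is one in which every clause has three literals, on distinct variables, and every variable occurs in five clauses. We use one outside result, a standard form of the \textsc{pcp} theorem. It is also the starting point of~\cite{Wee18}.

\begin{prop}[Feige~\cite{Fei98}]\label{prop:feige}
For some constant $\alpha \in (0,1)$, it is \np-hard to distinguish 3\sat-5 formulas $\phi$ with $\val(\phi) = 1$ from those with $\val(\phi) \leq 1-\alpha$.
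\end{prop}

We give a deterministic polynomial-time reduction from this problem to Problem~\ref{prob:gap}. As in~\cite{Wee18}, the satisfiable formulas are the ones sent to matrices that fail the restricted isometry property.

\subsection{Main result}
\begin{theorem}\label{thm:main}
There is a constant $\lambda_1 > 1$ such that, for every $\delta \in (0,1)$, there is a constant $\lambda_2 > 1$ for which Problem~\ref{prob:gap} is \np-hard. It remains so when $X$ is required to be a square symmetric rational matrix with $\|Xu\| \leq \|u\|$ for all $u$.
\end{theorem}

This contains all of~\cite[Theorem~1]{Wee18}, including its restriction to matrices with $\|Xu\|^2 \leq (1+\delta)\|u\|^2$ for all $u$. The two corollaries drawn there, on approximating the best $k$ and the best $\delta$ for a given matrix, therefore follow as well.

\subsection{Proof strategy}
A formula with $k$ clauses defines a graph of bounded degree. If the formula is satisfiable, the graph has an independent set of size $k$. If it is far from satisfiable, any $k$ vertices span at least $\alpha k$ edges. The quadratic form of the adjacency matrix separates these cases on indicator vectors, but we need it to do so on all $k$-sparse vectors.

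We therefore add a multiple of $\|u\|^2 - (\sum_i u_i)^2/k$. When $u$ is supported on a set of size $k$, this is the squared distance from $u$ to the vectors that are constant on that set. A completed square on each edge shows that the added term pays for everything $u$ can gain by not being constant. The resulting symmetric matrix $Q$ has bounded norm, and we take $X$ to be a multiple of $I + \mu Q$ for a small constant $\mu$.

\subsection{Prior work}
Exact certification was proved hard by Bandeira, Dobriban, Mixon, and Sawin~\cite{BanDob13} and by Tillmann and Pfetsch~\cite{TilPfe14}. Gap versions were studied by Koiran and Zouzias~\cite{KoiZou14} under assumptions on hidden cliques and dense subgraphs, and by Natarajan and Wu~\cite{NatWu14}, who obtain arbitrarily large constant gaps under the small-set expansion hypothesis. Wang, Berthet, and Plan~\cite{WanBerPla16} treat the average case.

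Weed's proof~\cite{Wee18} first converts 3\sat-5 into a bounded positive version of 1-in-3 \sat, which it encodes in a $5 \times 3$ block matrix. It then shows that an optimal sparse vector is close to the encoding of an assignment, by bounding several sets of exceptional coordinates and clauses. This settles one value of $\delta$. Two more reductions reach the other values, and an approximate QR factorization gives square matrices. The proof below needs none of these steps. In particular, it never rounds a vector or locates a minimizer.

Several of our ingredients are borrowed. The graph comes from Karp's reduction from satisfiability to clique~\cite{Kar72}, and its use for bounded-degree gap problems goes back to Papadimitriou and Yannakakis~\cite{PapYan91}. The closest precedent for $Q$ is the proof by Chan, Papailiopoulos, and Rubinstein~\cite[Section~3]{ChaPapRub16} that sparse \textsc{pca} is \np-hard to approximate. They add a large multiple of the all-ones matrix to make optimal sparse vectors nearly constant on their support, and compare such vectors with their roundings by a perturbation estimate, at a single sparsity level. The block $I - \frac1n\1\1^\top$ plays a related role in~\cite{Wee18}. We keep this device and replace its analysis by the identity~\eqref{eq:edge}. Finally, Koiran and Zouzias~\cite{KoiZou14} also encode a graph in a small perturbation of the identity, and then take a Cholesky factor. We use the perturbation itself, so no factorization is needed.

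\section{Proof of main theorem}

\subsection{Proof overview}\label{sec:overview}
Let $\alpha$ be as in Proposition~\ref{prop:feige}. Fix an integer $q \geq 28/\alpha$ and put $\lambda_1 = q/(q-1)$. Let $\phi$ be a 3\sat-5 formula with $k$ clauses. Replacing $\phi$ by $q$ copies of itself on disjoint sets of variables does not change $\val(\phi)$, so we may assume that $q$ divides $k$.

In Sections~\ref{sec:def} and~\ref{sec:three} we construct, in polynomial time, a symmetric rational matrix $Q \in \RR^{3k \times 3k}$ with the following properties.
\begin{enumerate}
\item $\|Q\|_{\op} \leq 20$.
\item If $\val(\phi) = 1$, then $u^\top Q u \leq \frac{\alpha}{4}\|u\|^2$ for some nonzero $(k/\lambda_1)$-sparse $u$.
\item If $\val(\phi) \leq 1-\alpha$, then $u^\top Q u \geq \alpha\|u\|^2$ for every $k$-sparse $u$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Properties 1--3]
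Given $\delta \in (0,1)$, choose a positive rational $\mu \leq \alpha\delta/800$, and then a positive rational $\nu$ with
\begin{equation}\label{eq:nu}
\nu^2(1+\mu\alpha) < 1-\delta \leq \nu^2(1+2\mu\alpha)\,.
\end{equation}
The first inequality is strict, so we can choose $\lambda_2 > 1$ with $\nu^2(1+\mu\alpha) < 1-\lambda_2\delta$. None of these constants depends on $\phi$. The reduction outputs $k$ and the symmetric rational matrix
\begin{equation*}
X = \nu(I + \mu Q)\,.
\end{equation*}
By Property~1 and~\eqref{eq:nu},
\begin{equation*}
\|X\|_{\op}^2 \leq \nu^2(1+20\mu)^2 \leq (1-\delta)(1+\delta/40)^2 \leq (1-\delta)(1+\delta) \leq 1\,,
\end{equation*}
so only the lower bound in the definition of \rip\ is in question. To decide it, expand
\begin{equation*}
\|Xu\|^2 = \nu^2\big(\|u\|^2 + 2\mu\, u^\top Q u + \mu^2\|Qu\|^2\big)\,.
\end{equation*}
If $\val(\phi) \leq 1-\alpha$, then Property~3 gives, for every $k$-sparse $u$,
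\begin{equation*}
\|Xu\|^2 \geq \nu^2(1+2\mu\alpha)\|u\|^2 \geq (1-\delta)\|u\|^2\,,
\end{equation*}
and so $X \in \rip(k,\delta)$. If $\val(\phi) = 1$, then, since $400\mu \leq \alpha/2$, the vector $u$ of Property~2 satisfies
\begin{equation*}
\|Xu\|^2 \leq \nu^2\big(1 + \mu\alpha/2 + 400\mu^2\big)\|u\|^2 \leq \nu^2(1+\mu\alpha)\|u\|^2 < (1-\lambda_2\delta)\|u\|^2\,,
\end{equation*}
and so $X \notin \rip(k/\lambda_1, \lambda_2\delta)$. The theorem now follows from Proposition~\ref{prop:feige}.
\end{proof}

\subsection{Definition of $Q$}\label{sec:def}
Let $G$ be the graph whose vertices are the $3k$ occurrences of literals in $\phi$, two occurrences being adjacent if they lie in the same clause or are negations of each other. Every vertex has degree at most $2 + 4 = 6$. Write $E(S)$ for the set of edges with both endpoints in a set of vertices $S$.

\begin{lemma}\label{lem:graph}
If $\val(\phi) = 1$, then $G$ has an independent set of size $k$. If $\val(\phi) \leq 1-\alpha$, then $|E(S)| \geq \alpha k$ for every set $S$ of $k$ vertices.
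\end{lemma}
\begin{proof}
For the first claim, fix a satisfying assignment and pick one true literal from each clause. For the second, delete from $S$ an endpoint of each edge in $E(S)$. What remains is an independent set of size at least $k - |E(S)|$. Its literals lie in distinct clauses and can all be made true at once, so $k - |E(S)| \leq (1-\alpha)k$.
\end{proof}

Let $A$ be the adjacency matrix of $G$, let $\1 \in \RR^{3k}$ be the all-ones vector, and define
\begin{equation*}
Q = A + 7\Big(I - \frac1k \1\1^\top\Big)\,.
\end{equation*}

The degree bound gives $\|A\|_{\op} \leq 6$, and the eigenvalues of $I - \frac1k\1\1^\top$ are $1$ and $-2$. Hence $\|Q\|_{\op} \leq 6 + 14 = 20$, which is Property~1.

If $\val(\phi) = 1$, then by Lemma~\ref{lem:graph} there is an independent set $T$ of size exactly $k - k/q = k/\lambda_1$. Its indicator vector $u$ has $u^\top A u = 0$, so
\begin{equation*}
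u^\top Q u = 7\Big(|T| - \frac{|T|^2}{k}\Big) = \frac7q\|u\|^2 \leq \frac{\alpha}{4}\|u\|^2\,,
\end{equation*}
which is Property~2.

\subsection{Proof of Property~3}\label{sec:three}
Suppose that $\val(\phi) \leq 1-\alpha$ and that $u$ is $k$-sparse. Choose a set $S$ of exactly $k$ vertices containing the support of $u$. Let $t = \frac1k\1^\top u$ be the mean of $u$ on $S$, write $u_i = t + w_i$ for $i \in S$, and put $W = \sum_{i \in S} w_i^2$. The $w_i$ sum to zero, so
\begin{equation*}
\|u\|^2 = kt^2 + W \qquad\text{and}\qquad u^\top Q u = 7W + \sum_{\{i,j\} \in E(S)} 2u_iu_j\,.
\end{equation*}
On each edge of $E(S)$ we complete the square:
\begin{equation}\label{eq:edge}
2u_iu_j = t^2 - w_i^2 - w_j^2 + (t + w_i + w_j)^2\,.
\end{equation}
Drop the last term and sum over $E(S)$. There are at least $\alpha k$ edges by Lemma~\ref{lem:graph}, and each vertex lies on at most six of them. Therefore
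\begin{equation*}
u^\top Q u \geq 7W + \alpha k t^2 - 6W \geq \alpha(kt^2 + W) = \alpha\|u\|^2\,.
\end{equation*}
This proves Property~3 and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Extension to matrices of other shapes}
Besides his main theorem, Weed proves hardness for square matrices and, without the bound on the operator norm, for matrices with many more columns than rows. Our matrices are already square. For completeness we also recover the second extension. Like Weed, we use the block diagonal padding of~\cite{KoiZou14}. For the second block we use an integer version of DeVore's incidence matrices~\cite{Dev07}, which is enough for this purpose and can be checked directly.

\begin{prop}
Let $\delta$, $\lambda_1$, and $\lambda_2$ be as in Theorem~\ref{thm:main}. For every fixed positive integer $c$, Problem~\ref{prob:gap} is \np-hard for $n \times p$ matrices with $p \geq cn$.
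\end{prop}
\begin{proof}
Let $X \in \RR^{3k \times 3k}$ be the matrix of Section~\ref{sec:overview}. Put $s = \lceil 1/\delta \rceil k$, $h = s^2$, and $H = c\,(3k + h(h+1))$, and write $[m] = \{1, \dots, m\}$. Let $B$ have rows indexed by $(x,y) \in [h] \times [(h+1)H]$ and columns indexed by $(a,b) \in [H]^2$, with entry $1/s$ if $y = a + bx$ and $0$ otherwise. This matrix has polynomial size and its columns are unit vectors. Distinct lines meet at most once, so distinct columns have inner product $0$ or $1/h$. By Gershgorin's theorem, the Gram matrix of any $k$ columns has all its eigenvalues within $k/h \leq \delta$ of $1$. Thus $B \in \rip(k,\delta)$.

The block diagonal matrix $Y$ with blocks $X$ and $B$ has $3k + h(h+1)H \leq H^2/c$ rows and more than $H^2$ columns. Since $\|Y(u,v)\|^2 = \|Xu\|^2 + \|Bv\|^2$, we have $Y \in \rip(k,\delta)$ whenever $X \in \rip(k,\delta)$. Taking $v = 0$ shows that $Y \notin \rip(k/\lambda_1,\lambda_2\delta)$ whenever $X \notin \rip(k/\lambda_1,\lambda_2\delta)$.
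\end{proof}

\section{Conclusion}
We have derived Weed's theorem from the gap hardness of 3\sat-5 by way of the standard graph of a formula and the identity~\eqref{eq:edge}. As in the original proof, the constants $\lambda_1$ and $\lambda_2$ may be very close to $1$. Our argument does not show that Problem~\ref{prob:gap} is \np-hard for the large gaps that Natarajan and Wu~\cite{NatWu14} obtain under the small-set expansion hypothesis.

\end{document}
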